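\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\newcommand{\IPR}{\mathrm{IPR}}
\newcommand{\lci}{\lambda_{\mathrm{CI}}}
\newcommand{\lsa}{\lambda_{\mathrm{S}_1}}
\newcommand{\lsb}{\lambda_{\mathrm{S}_2}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Counting the Collective Lyapunov Modes of Chimera States\\ in Globally Coupled Stuart-Landau Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of up to 256 Stuart-Landau oscillators indicate that chimera states possess collective Lyapunov modes. They leave open how many such modes there are, whether their number grows with the ensemble size $N$, and whether a conserved mean oscillation suppresses the fast ones. We answer these questions rigorously for a class of chaotic, non-attracting chimera states, which exist for open sets of parameters under both linear and mean-conserving nonlinear global coupling. For one family we prove that there are exactly four collective modes as $N\to\infty$. Their inverse participation ratio (IPR) is of order $1/N$, whereas $N\cdot\IPR$ diverges for every mode in the extensive groups of positive and negative exponents that belong to the incoherent oscillators. One of the four modes is fast under linear coupling, and none is fast under nonlinear coupling. A second family, at the same parameters, has arbitrarily many collective modes at both ends of the spectrum. Hence the conservation law does not by itself prevent fast collective motion, and the number of collective modes is not determined by the coupling.
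\end{abstract}

\maketitle

\section{Introduction}

A chaotic ensemble of $N$ oscillators can be unstable to perturbations of a few units and to perturbations of a finite fraction of them. Lyapunov exponents (LEs) alone do not separate the two cases. Takeuchi, Ginelli and Chat\'e~\cite{TGC} therefore turned to the covariant Lyapunov vectors (CLVs), and called a mode collective if its inverse participation ratio (IPR) scales as $1/N$. Five such modes were found numerically in globally coupled Stuart-Landau (SL) oscillators, and an argument based on noisy maps suggested that the number of collective modes can grow like $\ln N$~\cite{TC}. Bands of $\mathcal O(\ln N)$ exponents at the edges of the spectrum~\cite{TCGPT} and strong finite-size effects make it hard to count the modes by simulation.

H\"ohlein, Kemeth and Krischer~\cite{HKK} applied this analysis to chimera states with $N\le256$. They found that the spectrum splits into groups and that the Lyapunov dimension is extensive. For linear global coupling they saw at least four collective modes, some of them fast. For a nonlinear coupling that conserves the oscillation of the mean, their data suggested at most four, all slow. They asked for the exact numbers and whether these grow like $\ln N$. They also put forward the hypothesis that the conservation law impedes fast collective motion.

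Analytical work has mostly concerned maps. Velasco, L\'opez and Paz\'o~\cite{VLP} studied the leading exponent and vector through the statistics of single-unit multipliers. Ahmad and Tanzi~\cite{AT} recently related the growth of perturbations of macroscopic observables to the self-consistent transfer operator. Their theorem takes $N\to\infty$ before $t\to\infty$, so it does not describe the CLVs of finite ensembles. We know of no earlier proof of an exact count of collective modes for chaotic oscillator ensembles. The difficulty is that $\mathcal O(N)$ nearly degenerate modes must all be shown not to be collective.

In this paper we carry out such a count for both SL models. We construct chimera states in which the incoherent oscillators make homoclinic excursions from a periodic two-cluster state. If the excursions are chosen at random, there are exactly four collective modes. If groups of oscillators take turns, there are as many fast collective modes as we wish, also in the presence of the conservation law. The states are chaotic saddles near a Takens-Bogdanov point, and we prove nothing about the attractors simulated in Ref.~\cite{HKK}.

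The models are introduced in section~\ref{sec:systems} and the tools in section~\ref{sec:methods}. Section~\ref{sec:results} states and proves the two theorems, and section~\ref{sec:conclusion} concludes.

\section{Dynamical systems\label{sec:systems}}

Let $\langle\cdot\rangle$ denote the mean over all $N$ oscillators, and let $Z=\langle W\rangle$. The two ensembles are
\begin{align}
\dot W_k&=W_k-(1+ic_2)|W_k|^2W_k+\kappa(Z-W_k),\label{eq:lin}\\
\dot W_k&=W_k-(1+ic_2)|W_k|^2W_k-(1+i\nu)Z+(1+ic_2)\langle|W|^2W\rangle.\label{eq:nonlin}
\end{align}
In Eq.~\eqref{eq:nonlin} we have $\dot Z=-i\nu Z$, so that $\eta=|Z|$ is conserved and acts as a parameter. The cubic terms carry the signs of Refs.~\cite{SSKG,SK}; these signs are reversed in the preprint of Ref.~\cite{HKK}.

Writing $Z=\sqrt R\,e^{i\Theta}$ and $W_k=Zw_k$ brings both models to the form
\begin{equation}
\dot w_k=a(w_k-1)-b\left(|w_k|^2w_k-H\right),\qquad \langle w\rangle=1,
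\label{eq:w}
\end{equation}
with $H=\langle|w|^2w\rangle$ and $b=(1+ic_2)R$. For Eq.~\eqref{eq:lin}, $a=bH-\kappa$ and $\dot Z/Z=1-bH$. For Eq.~\eqref{eq:nonlin}, $a=1+i\nu$ and $\dot Z/Z=-i\nu$.

By a \emph{chimera state} we mean an ergodic invariant measure with compact support, modulo $\Theta$, with two properties. The oscillators $k>n$ form a synchronized cluster $w_k=w_s$ that is stable against splitting. Any two of the incoherent oscillators $k\le n$ are a finite distance apart during a positive fraction of time.

An overline denotes the mean over $k\le n$. The constraint $\langle w\rangle=1$ determines $w_s$ from $\overline w$, and we are left with
\[
\dot w_k=f(w_k,M)\quad(k\le n),\qquad M=\left(R,\ \overline w,\ \overline{|w|^2w}\right).
\]
The rates $\dot R$ and $\dot\Theta$ are functions of $M$. All these functions depend on $N$ only through $n/N$. A solution of $\dot w=f(w,M(t))$ with prescribed $M(t)$ is called a test oscillator.

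\section{Background and methods\label{sec:methods}}

\subsection{Tangent dynamics and inverse participation ratio}

Perturbations of the cluster with zero sum decouple from all others. They obey the linearized test oscillator equation along $w_s$ and yield the cluster integrity (CI) exponents~\cite{KGO,HKK}. Their CLVs can be chosen with support on two oscillators. As in Ref.~\cite{HKK}, we leave them out of the count.

The remaining perturbations $\xi_0=(\delta R,\delta\Theta)$ and $\xi_k=\delta w_k$, $1\le k\le n$, satisfy
\begin{equation}
\dot\xi_k=A_k\xi_k+B_k\mu,\qquad \dot\xi_0=B_0\mu,\qquad \mu=\delta M=\left(\delta R,\ \overline{D_k\xi_k}\right).
\label{eq:tan}
\end{equation}
Here $A_k$, $B_k$ and $D_k$ are smooth functions of $w_k$ and $M$. We use the norms
\[
\|\xi\|_q=|\xi_0|+\left(\overline{|\xi_k|^q}\right)^{1/q},\qquad 2\le q\le\infty .
\]
Since $\delta W_k=Z\xi_k+w_k\delta Z$ and $\delta Z=\langle\delta W\rangle$, the norm $\|\xi\|_q$ is comparable to $\langle|\delta W|^q\rangle^{1/q}$, uniformly in $N$ when $n/N$ stays away from $0$ and $1$. Thus
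\begin{equation}
N\cdot\IPR=N\,\frac{\sum_k|\delta W_k|^4}{\left(\sum_k|\delta W_k|^2\right)^2}\asymp\frac{\|\xi\|_4^4}{\|\xi\|_2^4}.
\label{eq:ipr}
\end{equation}
We call a mode \emph{collective} if $N\cdot\IPR$ is bounded uniformly in time and in $N$. The bound $\|\xi\|_\infty\le C\|\xi\|_2$ is sufficient for this.

\subsection{Exponential dichotomies}

An equation $\dot\xi=J(t)\xi$ with bounded coefficients has a \emph{dichotomy at rate $\Lambda$} if $d/dt-J+\Lambda$ is invertible on bounded functions. Its Green's function then decays like $Ce^{-c|t-s|}$. The constants depend only on the norms of $J-\Lambda$ and of the inverse, whatever norm is used. The solutions split into those growing faster and those growing slower than $e^{\Lambda t}$, and the dimension of the first space is the rank. Two rates enclose a spectral bundle, which contains the CLVs of all LEs between them. We use the following standard facts~\cite{Coppel,Palmer}.
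\begin{enumerate}
\item[(D1)] A dichotomy and its rank survive uniformly small changes of $J$. They also pass to locally uniform limits if the constants are uniform.
\item[(D2)] Suppose that $J$ approaches the same periodic function as $t\to\pm\infty$, that the periodic equation has a dichotomy at $\Lambda$, and that no nonzero solution of the original equation has $e^{-\Lambda t}\xi$ bounded. Then there is a dichotomy at $\Lambda$ of the same rank.
\item[(D3)] The Green's functions of two equations satisfy $G-G'=G(J-J')G'$. Hence, if $J-J'$ is exponentially small in the distance to the ends of an interval, so is the difference of the projections.
\item[(D4)] Let $J_i$ be uniformly bounded and equicontinuous. Suppose that no locally uniform limit of translates of the $J_i$, $i\to\infty$, admits a nonzero solution with $e^{-\Lambda t}\xi$ bounded. Then, for large $i$ and bounded $\xi$, we have $\sup|\xi|\le C\sup|\dot\xi-(J_i-\Lambda)\xi|$.
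\end{enumerate}
Fact (D4) follows by translating a sequence of counterexamples to near their suprema and applying the Arzel\`a-Ascoli theorem.

\section{Results and Discussion\label{sec:results}}

Throughout, $|c_2|>1/\sqrt3$, $0<p<3/8$ and $n=\lfloor pN\rfloor$. This range contains both values $c_2=2$ and $c_2=-0.66$ used in Ref.~\cite{HKK}.

\begin{theorem}\label{thm:four}
There are nonempty open sets of parameters $\kappa$ for Eq.~\eqref{eq:lin}, and $(\nu,\eta)$ for Eq.~\eqref{eq:nonlin}, with the following property. To each parameter belong numbers
\[
\lambda_+>\lsa>0>\lci>\lambda_-
\]
and, for Eq.~\eqref{eq:lin}, a number $\lsb<\lambda_-$. For every small $\Delta>0$ and all large $N$ there is a chimera state such that:
\begin{enumerate}
\item[(i)] The spectrum contains a group $\mathrm P$ of $n-1$ exponents within $\Delta$ of $\lambda_+$ and a group $\mathrm N$ of $n-1$ exponents within $\Delta$ of $\lambda_-$. The $2(N-n-1)$ CI exponents lie within $\Delta$ of $\lci$. Four exponents remain. For Eq.~\eqref{eq:lin}, two vanish and the others lie within $\Delta$ of $\lsa$ and $\lsb$. For Eq.~\eqref{eq:nonlin}, three vanish and one lies within $\Delta$ of $\lsa$.
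\item[(ii)] These four modes are collective.
\item[(iii)] No mode in $\mathrm P$ or $\mathrm N$ is collective. More precisely, for every $K$ the upper asymptotic fraction of time during which $\IPR\le K/N$ tends to zero as $N\to\infty$. This holds uniformly over all solutions in the $\mathrm P$ bundle or the $\mathrm N$ bundle, along almost every trajectory.
\end{enumerate}
The parameter sets can be chosen so that $\lsa/\lambda_+$ and $\lambda_+/|\lsb|$ are arbitrarily small.
\end{theorem}

Statement (iii) implies that $N\cdot\IPR$ diverges both in the temporal mean used in Ref.~\cite{TGC} and in the temporal median used in Ref.~\cite{HKK}. The group sizes in (i) are those reported in Ref.~\cite{HKK} for $N=16$.

\begin{theorem}\label{thm:many}
At the same parameters, for every integer $K$ and all large $N$, there is also a chimera state satisfying (i) and (ii) in which the $K$ largest exponents of $\mathrm P$ and the $K$ smallest exponents of $\mathrm N$ belong to collective modes. For Eq.~\eqref{eq:nonlin} these are the $K$ largest and the $K$ smallest exponents of the entire spectrum.
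\end{theorem}

\subsection{The underlying two-cluster state}

Cluster states are known numerically to precede chimeras~\cite{SK}, and Takens-Bogdanov points are known to organize their oscillations~\cite{TWK}. We need one particular oscillating two-cluster state.

Suppose that a test oscillator has a saddle periodic orbit $w_*$ with exponents $\lambda_\pm$ and a transversal homoclinic orbit $w_h$. For each sign, the linearization along $w_h$ has a solution that is asymptotic at both ends to multiples of the Floquet solution with exponent $\lambda_\pm$. The ratio $\rho_\pm\neq0$ of the multiple at $+\infty$ to that at $-\infty$ will be called the \emph{gain}.

\begin{lemma}\label{lem:base}
For open sets of parameters there is a $T$-periodic solution $w_1=\dots=w_n=w_*(t)$, with mean field $M_*(t)$, that has the following properties.
\begin{enumerate}
\item[(a)] Its exponents within the two-cluster subspace are $\lsa,0,0,\lsb$ for Eq.~\eqref{eq:lin} and $\lsa,0,0,0$ for Eq.~\eqref{eq:nonlin}.
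\item[(b)] The test oscillator has exponents $\lci,\lci$ along $w_s$ and $\lambda_\pm$ along $w_*$. All exponents are ordered as in Theorem~\ref{thm:four}, and $0<p\lambda_++2(1-p)\lci<p|\lambda_-|$.
\item[(c)] The orbit $w_*$ has a transversal homoclinic orbit $w_h$ with $|\rho_+|<1/2$ and $|\rho_-|>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The properties are open in the parameters and in $n/N$. It suffices to find one parameter value with $n/N$ replaced by $p$.

\emph{Normal form.} Put $\varphi=\arctan c_2$, $\sigma=-\operatorname{sgn}c_2$ and $\psi=\varphi/2-\sigma\pi/4$. Let $a_0,b_0$ be the values of $a,b$ in the synchronous state, and define $\alpha=\alpha_1+i\alpha_2$ by
\[
a_0-2b_0=|b_0|(i\sigma+\alpha).
\]
In both models $\alpha$ is a local coordinate on parameter space. Its origin lies at $\kappa=-1-ic_2-i\sigma\sqrt{1+c_2^2}$, and at $\eta^2=1/2$, $\nu=c_2+\frac\sigma2\sqrt{1+c_2^2}$, respectively.

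Since $\langle w\rangle=1$, the quantity $H-1$ is quadratic in the distance between the clusters. For Eq.~\eqref{eq:lin} the same holds for $R-1$ on a center manifold, which attracts at rate $\lsb=-2+o(1)$.

Measure time in units of $1/|b_0|$ and write $w=1+e^{i\psi}(x+iy)$, with $x,\alpha=\mathcal O(\varepsilon^2)$ and $y=\mathcal O(\varepsilon^3)$. By Eq.~\eqref{eq:w}, both clusters and every test oscillator obey
\begin{align*}
\dot x&=-2\sigma y+\alpha_1x+\sigma(\sin3\psi+2\sin\psi)x^2+F_1+\mathcal O(\varepsilon^5),\\
\dot y&=\alpha_2x+\alpha_1y-\sigma(\cos3\psi+2\cos\psi)x^2+2\sigma xy\sin3\psi+F_2+\mathcal O(\varepsilon^6).
\end{align*}
The terms $F_{1,2}=\mathcal O(\varepsilon^4)$ are common to all oscillators. Eliminating $y$ gives
\[
\ddot x=-2\sigma\alpha_2x+Ax^2+(2\alpha_1+\gamma Ax)\dot x+F_3+\mathcal O(\varepsilon^6),
\]
with another common term $F_3$ and
\[
A=2\cos\psi\,(1+2\sigma\sin\varphi)\ne0,\qquad
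\gamma=-\frac{4\cos\varphi}{1+2\sigma\sin\varphi}.
\]
The condition $|c_2|>1/\sqrt3$ means that $\gamma>0$. Set $\alpha_2=\sigma\varepsilon^2$, $\alpha_1=\varepsilon^2(\beta-\gamma)/2$, $u=Ax/\varepsilon^2-1$ and $\tau=\varepsilon t$. Then
\begin{equation}
u''=u^2-F(\tau)+\varepsilon(\beta+\gamma u)u'+\mathcal O(\varepsilon^2),\qquad\langle u\rangle=-1,
\label{eq:nf}
\end{equation}
where $F$ is common and the remainder is smooth on compact sets.

\emph{Limit cycle.} Let $u_*$ and $u_s$ be the values of $u$ in the two clusters. Subtracting their equations shows that $v=-1+(1-2p)(u_*-u_s)$ satisfies
\[
v''=v^2-1+\varepsilon(\beta+\gamma v)v'+\mathcal O(\varepsilon^2).
\]
For the closed orbit of $v''=v^2-1$ with energy $E$, put
\[
\mathcal B(E)=-\oint vv'\,dv\Big/\oint v'\,dv .
\]
Bogdanov's theorem~\cite{CLW} states that $5/7<\mathcal B<1$ and $d\mathcal B/dE<0$. Fix $E_0$ and take $\beta=\gamma\mathcal B(E_0)$. The energy gained per turn is $\varepsilon\gamma(\mathcal B(E_0)-\mathcal B(E))\oint v'dv+\mathcal O(\varepsilon^2)$. So the orbit $E_0$ persists as a hyperbolic repelling cycle. This gives (a), with $0<\lsa=\mathcal O(\varepsilon^2)$.

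We now set $\varepsilon=0$ and choose $E_0$ so that the period $\mathcal T$ is large. With $e=1-v\in(0,3)$ and $h=1/(1-2p)\in(1,4)$ we have
\[
u_*=h-\tfrac12(h+1)e,\qquad u_s=-h+\tfrac12(h-1)e,\qquad e''=2e-e^2 .
\]
As $\mathcal T\to\infty$, $e$ becomes a train of pulses $3\sech^2(\tau/\sqrt2)$. The convergence holds in $L^1$ over a period, because $e\le e''$ wherever $e\le1$.

\emph{The synchronized cluster.} Its linearization is $\zeta''=[-2h+(h-1)e]\zeta$. Up to $o(1)$, the monodromy matrix is conjugate to a fixed matrix in $SL_2(\mathbb R)$, which describes the pulse, times a rotation by $\sqrt{2h}\,\mathcal T$. Its trace is therefore $C\cos(\sqrt{2h}\,\mathcal T+\mathrm{const})+o(1)$ with $C\ge2$. The trace thus vanishes for arbitrarily large $\mathcal T$, and we take such a $\mathcal T$.

For small $\varepsilon>0$ the multipliers remain complex conjugate. Their modulus is determined by the time average of the divergence $\varepsilon\gamma(\mathcal B+u_s)+\mathcal O(\varepsilon^2)$. The average of $v^2$ is $1$, so the average of $v$ exceeds $-1$ and that of $u_s$ is below $-1$. Hence $\lci<0$, and $\lci=\mathcal O(\varepsilon^2)$.

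\emph{The saddle.} The linearization along $u_*$ is $\zeta''=[2h-(h+1)e]\zeta$. For a single pulse this is a P\"oschl-Teller equation~\cite{LL}. It has a solution decaying at both ends only if
\[
(2\sqrt h+j)(2\sqrt h+j+1)=6(h+1)\quad\text{for an integer }j\ge0 .
\]
For $1<h<4$ the left side is too small if $j=0$ and too large if $j\ge1$. Since $\sqrt{2h}>\sqrt2$, fact (D4) gives dichotomies at all rates $|\Lambda|\le\sqrt2$, uniformly for large $\mathcal T$. So $u_*$ is a saddle, and $\pm\lambda_\pm$ are positive and of order $\varepsilon$ in the original time. Since $\langle u\rangle=-1$, the sum $p(\lambda_++\lambda_-)+2(1-p)\lci$ has the sign of $\gamma(\mathcal B-1)<0$ for small $\varepsilon$. This proves (b).

\emph{The homoclinic orbit.} Let $e$ take its minimum $e_0$ at $\tau=0$, so that $e$ is even. The deviation $z=u-u_*$ obeys $z''=2u_*z+z^2$. As $\mathcal T\to\infty$, $u_*\to h$ locally uniformly. By the uniform dichotomy, compact pieces of the stable manifold at $\tau=0$ converge in $C^1$ to the loop $z_0=-3h\sech^2(\sqrt{h/2}\,\tau)$, which crosses $z'=0$ transversally. Hence there is a decaying solution $z$ with $z'(0)=0$. It is even, and thus homoclinic. Moreover, $z\to z_0$ and $|z|\le Ce^{-|\tau|}$.

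Let $\zeta_-$ be the decaying Floquet solution with $\zeta_-(0)=1$. Let $\zeta$ be the solution of $\zeta''=2(u_*+z)\zeta$ that is asymptotic to $\zeta_-$ at $+\infty$. Its Volterra equation shows that $|\zeta|\le Ce^{-\tau}$ for $\tau\ge0$, and that $\zeta$ tends to a positive multiple $\zeta_0$ of $z_0'$. Evaluating the Wronskian of $\zeta(-\tau)$ and $\zeta(\tau)$ at $0$ and at $\pm\infty$ gives
\[
\rho_+=1/\rho_-=\zeta(0)\zeta'(0)/\zeta_-'(0).
\]
Transversality is equivalent to $\zeta(0)\zeta'(0)\neq0$. Both derivatives have nonzero limits, while $\zeta(0)\to0$. It remains to show that $\zeta(0)\neq0$.

Differentiating the equation for $z$ gives $(\zeta z''-\zeta'z')'=2u_*'z\zeta$, and therefore
\[
\zeta(0)z''(0)=(h+1)\int_0^\infty e'z\zeta\,d\tau .
\]
From $|e''|\le2e$ we get $|e'|/e_0\le\sqrt2\sinh\sqrt2\tau$, and $e'/e_0$ tends to this bound as $e_0\to0$. By dominated convergence, the integral divided by $e_0$ tends to
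\[
\sqrt2\int_0^\infty\sinh(\sqrt2\tau)\,z_0\zeta_0\,d\tau<0 .
\]
So (c) holds for large $\mathcal T$, and it persists for small $\varepsilon$.
\end{proof}

\subsection{Construction of the chimera states}

We use shadowing~\cite{Palmer} in the maximum norm, which makes the estimates independent of $N$, as is customary for oscillator lattices~\cite{MA}. Divide time into \emph{slots} of length $\ell\in4T\mathbb N$, centered at $j\ell$. A \emph{letter} $\omega_j$ is a subset of at most $\delta n$ incoherent oscillators. The \emph{symbol} $\omega_{kj}$ equals $1$ if $k\in\omega_j$, and $0$ otherwise. Define $\tilde X_\omega$ by $\tilde R=R_*$ and
\[
\tilde w_k(t)=w_*(t)+\sum_j\omega_{kj}\left[w_h(t-j\ell)-w_*(t)\right].
\]
We write $\theta=e^{-c\ell}$. The rate $c>0$ may be lowered finitely often, which absorbs constants and powers of $\ell$. Unless stated otherwise, constants do not depend on $N$, $\omega$ or $\ell$. In this subsection they do not depend on $\delta$ either.

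Let $\dot X=\mathcal F(X)$ be the reduced equation without $\Theta$, at fixed $R$ in the case of Eq.~\eqref{eq:nonlin}. To remove the neutral direction along the flow, consider
\begin{equation}
\dot X=\chi\,\mathcal F(X),\qquad \chi=1-\frac{\dot M_*(t)\cdot(M-M_*(t))}{|\dot M_*(t)|^2}.
\label{eq:lock}
\end{equation}
As long as $\chi>0$, its solutions are true trajectories with reparametrized time. The two-cluster orbit solves Eq.~\eqref{eq:lock}. Its exponent along the flow is changed from $0$ to $-1$, and the other exponents are unchanged.

We need two linear systems: the linearization of Eq.~\eqref{eq:lock}, and Eq.~\eqref{eq:tan} with its right-hand side multiplied by $\chi$. Both have the form~\eqref{eq:tan}. On the two-cluster orbit, each splits into $n-1$ copies of the linearized test oscillator and an \emph{averaged system} for $(\xi_0,\overline\xi)$.

\begin{lemma}\label{lem:dich}
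Let $\Lambda$ differ from $\lambda_\pm$ and from the exponents of the averaged system. For small $\delta$ and large $\ell$, the linear system along $\tilde X_\omega$, or along any uniformly close function, has a dichotomy at $\Lambda$. The constants are uniform in both $\|\cdot\|_2$ and $\|\cdot\|_\infty$, and the rank is that of the two-cluster orbit. The same holds for each single-oscillator equation $\dot\zeta=A_k\zeta$.
\end{lemma}

\begin{proof}
By (D1) it suffices to treat $\tilde X_\omega$ with finitely many nonempty letters. For the single-oscillator equations we may also replace $M$ by $M_*$.

As $\ell\to\infty$, the limits of translates of $\tilde w_k$ are translates of $w_*$ and $w_h$. Along neither orbit is there a nonzero solution with $e^{-\Lambda t}\zeta$ bounded. For $\lambda_-<\Lambda<\lambda_+$ this is transversality. For the other $\Lambda$ it holds because every solution has rate $\lambda_+$ or $\lambda_-$ at each end. Facts (D4) and (D2) now settle the single-oscillator equations.

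Let $\xi$ be a bounded solution of the full system, shifted by $\Lambda$, with a bounded inhomogeneity $\phi$. All norms below include the supremum over time. At any instant, all but a fraction $\delta$ of the oscillators lie within $\theta$ of $w_*$. By the Cauchy-Schwarz inequality, $(\xi_0,\overline\xi)$ solves the shifted averaged system up to a forcing of size $C\|\phi\|_2+C(\sqrt\delta+\theta)\|\xi\|_2$. Hence $|\xi_0|+|\mu|$ obeys a bound of the same form. Applying the single-oscillator Green's functions gives
\[
\|\xi\|_q\le C\|\phi\|_q+C(\sqrt\delta+\theta)\|\xi\|_2,\qquad q=2,\infty .
\]
The last term can be absorbed, and (D2) completes the proof.
\end{proof}

The function $\tilde X_\omega$ solves Eq.~\eqref{eq:lock} up to an error $\mathcal O(\delta+\theta)$ in the maximum norm. In this norm the second derivatives of the vector field are bounded independently of $N$. Lemma~\ref{lem:dich} with $\Lambda=0$ and the contraction principle give a locally unique solution
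\[
X_\omega=\tilde X_\omega+\mathcal O(\delta+\theta),\qquad \chi=1+\mathcal O(\delta+\theta).
\]

Suppose that $\omega$ and $\omega'$ agree at all slots centered in an open interval $\mathcal I$. Except within a bounded distance of the ends of $\mathcal I$, the difference $X_\omega-X_{\omega'}$ is small. It thus solves a linear equation with a dichotomy there, by (D1). Consequently,
\begin{equation}
\|X_\omega(t)-X_{\omega'}(t)\|_\infty\le Ce^{-c\,\mathrm{dist}(t,\partial\mathcal I)},\qquad t\in\mathcal I.
\label{eq:local}
\end{equation}
Two oscillators of the same solution feel the same mean field. So the same bound holds for $|w_k-w_{k'}|$ if their symbols agree at those slots.

For Theorem~\ref{thm:four} we choose the letters independently and uniformly among the subsets of size $\lfloor\delta n\rfloor$. Suspending this Bernoulli measure and returning to the true time gives an ergodic measure. Any two incoherent oscillators receive different symbols with positive frequency. We continue to use the time of Eq.~\eqref{eq:lock}, which changes all LEs by a common factor $1+\mathcal O(\delta+\theta)$.

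\subsection{Lyapunov spectra and the four collective modes}

Apply Lemma~\ref{lem:dich} at rates $\Delta/2$ above and below each of $\lambda_\pm$, $\lsa$, $0$ and, where present, $\lsb$. Apply it also at fixed rates near these values inside the gaps. The latter ensure that the decay rates $c$ across the gaps do not depend on $\Delta$. We may thus assume that $\Delta$ is small compared with these rates and with the rate in Eq.~\eqref{eq:local}. The ranks give the group sizes in (i). The CI exponents are close to $\lci$ by (D1), since $w_s$ and $M$ stay close to their periodic values.

The exponents near zero vanish exactly. Time shift and phase shift give two solutions that neither grow nor decay. In Eq.~\eqref{eq:nonlin} the conservation of $\delta R$ gives the third zero. This proves (i).

Together with Lemma~\ref{lem:base}(b), statement (i) determines the Lyapunov dimension:
\[
\frac{D_\mathrm L}{N}=2-p+\frac{p\lambda_++2(1-p)\lci}{|\lambda_-|}+\mathcal O(\Delta)+\mathcal O(1/N).
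\]

To prove (ii), let $\Lambda_1<\Lambda_2$ be the rates enclosing $\lsa$, $0$ or $\lsb$, and let $\xi$ lie in the corresponding bundle. The dichotomies in $\|\cdot\|_2$ give
\[
|\mu(s)|\le C\|\xi(0)\|_2\max\left(e^{\Lambda_1s},e^{\Lambda_2s}\right).
\]
The $k$th single-oscillator equation has the same splitting at both rates, since neither $\lambda_+$ nor $\lambda_-$ lies between them. With its Green's function $G_k$,
\begin{equation}
\xi_k(0)=\int_{-\infty}^\infty G_k(0,s)B_k(s)\mu(s)\,ds .
\label{eq:green}
\end{equation}
Therefore $\|\xi(0)\|_\infty\le C\|\xi(0)\|_2$. The origin of time was arbitrary, so (ii) follows. Neither argument used the statistics of the letters.

\subsection{Tangent dynamics across one slot}

Let $\xi$ be a solution in the P bundle or the N bundle, and let $\lambda$ be $\lambda_+$ or $\lambda_-$ accordingly. Each single-oscillator equation has an invariant line with rate near $\lambda$. Denote by $V_k(j)$ the coordinate of $e^{-\lambda t}\xi_k(t)$ along that line at $t=(j-\frac12)\ell$. At these times the line is within $\theta$ of the Floquet direction of $w_*$, by Eq.~\eqref{eq:local} and (D3), and we orient it accordingly.

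A letter defines three orthogonal projections on the vectors in $\mathbb R^n$ with zero sum. The projection $\Pi_1$ maps onto those supported on the letter, $\Pi_0$ onto those supported on its complement, and $\Pi_2$ onto those that are constant on each of the two sets. Let $m_j(V)$ be the sum of the moduli of the means of $V$ over $\omega_j$ and over its complement. From now on every letter has between $\delta_1n$ and $\delta n$ elements for some $\delta_1>0$, and $C$ may depend on $\delta_1$.

\begin{lemma}\label{lem:slot}
There are numbers $\rho_0,\rho_1,\rho_2$, which depend continuously on $|\omega_j|/n$ and $n/N$ and not on $\ell$. They tend to $1,\rho_\pm,\rho_\pm$ as $|\omega_j|/n\to0$. For large $\ell$ the following holds.
\begin{enumerate}
\item[(a)] At $t=(j-\frac12)\ell$ we have $\|e^{-\lambda t}\xi\|_2\asymp\|V(j)\|_2$ and $|\overline{V(j)}|\le\theta\|V(j)\|_2$. With $\mathcal S_j=\rho_0\Pi_0+\rho_1\Pi_1+\rho_2\Pi_2$,
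\[
\|V(j+1)-\mathcal S_jV(j)\|_2\le\theta\|V(j)\|_2 .
\]
\item[(b)] We have $V_k(j+1)=g_k(j)V_k(j)+I_k(j)$, where $|g_k(j)-\rho_{\omega_{kj}}|\le\theta$ and
\[
|I_k(j)|\le\theta\|V(j)\|_2+C\min\left\{m_j(V(j)),\,m_j(V(j+1))\right\}.
\]
\item[(c)] If $k$ and $k'$ have equal symbols at all slots $i$ with $|i-j|<m$, where $m\ge1$, then
\[
|g_k(j)-g_{k'}(j)|\le\theta^m,\qquad |I_k(j)-I_{k'}(j)|\le\theta^m\|V(j)\|_2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $j=0$. Let $X^0$ be the solution whose only nonempty letter is $\omega_0$. By uniqueness it is a three-cluster solution, independent of $\ell$, and it approaches the periodic orbit exponentially at both ends.

By symmetry, the bundle of $X^0$ with rate near $\lambda$ is the sum of three invariant parts. Two consist of zero-sum vectors supported on $\omega_0$ or on its complement. These have $\mu=0$ and follow a single-oscillator equation. The third part consists of vectors constant on both sets, and by counting dimensions it is a line.

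Each part is thus governed by an equation of fixed dimension. Its coefficients are exponentially asymptotic to periodic ones, for which $\lambda$ is a simple exponent. So $e^{-\lambda t}\xi$ converges exponentially at both ends, along multiples of $2T$. The limits are zero-sum vectors along the Floquet direction, with $\xi_0=0$. The map from the limit at $-\infty$ to that at $+\infty$ is a scalar on each part, and this defines $\rho_1,\rho_0,\rho_2$.

These gains depend continuously on the cluster weights, including at $|\omega_0|/n=0$. There the letter is a test oscillator on $w_h$ and its complement follows $w_*$. The third part then has $\mu=0$ as well, since $\lambda$ is not an exponent of the averaged system. This gives the stated limits.

By Eq.~\eqref{eq:local}, the coefficients along $X_\omega$ and $X^0$ differ by at most $C\min(1,e^{-c(\ell-|s|)})$ at time $s$. Let $\xi^0$ be the solution along $X^0$ that starts from the spectral projection of $\xi(0)$. We apply variation of constants, integrating from $0$ within the bundle and using the Green's functions outside it. Since $\|e^{-\lambda s}\xi(s)\|_2\le Ce^{\Delta|s|}\|\xi(0)\|_2$, we obtain for $|t|\le\ell/2$
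\[
\|e^{-\lambda t}(\xi-\xi^0)(t)\|_2\le C\ell\,e^{\Delta\ell-c\ell/2}\|\xi(0)\|_2\le\theta\|\xi(0)\|_2 .
\]
Evaluating at $t=\pm\ell/2$ gives (a).

Next, project the equation for $\xi_k$ onto the invariant line of oscillator $k$ and integrate over the slot. This gives the recursion in (b). Here $g_k$ is the normalized growth factor of the line, and $I_k$ is the integrated contribution of $B_k\mu$. Comparison with $X^0$ by Eq.~\eqref{eq:local} and (D3) gives $|g_k-\rho_{\omega_{k0}}|\le\theta$.

In the situation of (c), the coefficients and projections of $k$ and $k'$ differ on the slot by at most $Ce^{-c(m-1/2)\ell}$. The normalized propagators of the lines are at most $Ce^{\Delta\ell}$, and $e^{-\lambda t}|\mu(t)|\le Ce^{\Delta\ell}\|V(0)\|_2$. This yields (c).

Finally, (a) shows that $I$ equals $(\mathcal S_0-\operatorname{diag}\rho_{\omega_{k0}})V(0)$ up to $\theta\|V(0)\|_2$ in $\|\cdot\|_2$. The main term depends only on the means of $V(0)$ over the two sets. By (a) again, the corresponding means of $V(1)$ are $\rho_2$ times these, up to the same error. By (c) with $m=1$, $I$ is constant on each set up to $\theta\|V(0)\|_2$. The bound in $\|\cdot\|_2$ therefore holds pointwise, which completes (b).
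\end{proof}

We fix $\delta$ so small that $|\rho_{1,2}/\rho_0|<1/2$ for P and $|\rho_{1,2}/\rho_0|>2$ for N.

\subsection{Absence of further collective modes}

We now prove (iii). A collective mode would yield, as $N\to\infty$, a stationary solution of a random affine recursion with finite fourth moment. We show that such a solution depends almost only on the past or almost only on the future. Its fourth moment then grows faster than its second moment allows. This mechanism is familiar from the work of Kesten and Brandt~\cite{Kesten,Brandt}. Here, however, nothing is known in advance about the input or the growth rate of the mode.

\emph{Step 1: the limit.} Suppose that (iii) fails. By Eq.~\eqref{eq:ipr} and Lemma~\ref{lem:slot}(a), there are $K'$, a sequence $N\to\infty$, and solutions such that $\|V(j)\|_4\le K'\|V(j)\|_2$ on a set of $j$ whose upper density is bounded below. Here we used that the norms change by bounded factors within a slot. Put
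\[
U_k(j)=\frac{V_k(j)}{\|V(j)\|_2},\qquad r_j=\frac{\|V(j+1)\|_2}{\|V(j)\|_2},\qquad K_j=\|U(j)\|_4\in[1,\infty].
\]
By Lemma~\ref{lem:slot}, the ratios $r_j$ and $K_{j+1}/K_j$ are bounded above and below.

Let $Q$ be the empirical distribution of the $n$ sequences $(\omega_{kj},g_k(j),U_k(j))_{j\in\mathbb Z}$. The second moments of the $U(j)$ equal one, so the triples $(Q,(r_j),(K_j))$ lie in a compact space. We call such a triple an \emph{environment}. Average it over sufficiently many shifts in $j$, and let $N\to\infty$ along a subsequence. This gives a shift-invariant law $\mathbb P$ with $\mathbb P(K_0\le K')>0$. We condition $\mathbb P$ on the invariant event that all $K_j$ are finite.

From now on $(\omega_j,g_j,U_j)_j$ denotes a sample from $Q$. The symbol $\E$ and the norms refer to $Q$. For $\mathbb P$-almost every environment the following statements hold.
\begin{itemize}
\item The $\omega_j\in\{0,1\}$ are independent with mean $\delta$. This is the law of large numbers for the random letters.
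\item We have $\|U_j\|_4<\infty$, $\|U_j\|_2=1$ and $|\E U_j|\le\theta$. The bound on $K_j$ supplies the uniform integrability needed here.
\item We have $r_jU_{j+1}=g_jU_j+I_j$, and the bounds of Lemma~\ref{lem:slot}(b,c) hold with $\|V(j)\|_2$ replaced by $1$. They are closed conditions, so they hold for all points and pairs of points in the support of $Q$. The means in $m_j$ become conditional expectations given $\omega_j$.
\end{itemize}
In particular, $g_j$ is a continuous function of the symbols, and $1+|U_j|\le C^{|j|}(1+|U_0|)$.

\emph{Step 2: fluctuations of the growth.} Let
\[
S(i,j)=\sum_{i\le s<j}\ln|g_s/r_s| .
\]
Changing one symbol in this window from $0$ to $1$ changes $S$ by $\ln|\rho_1/\rho_0|+\mathcal O(\theta)$, by Lemma~\ref{lem:slot}(b,c). Fix the symbols outside the window. The words for which $S$ lies in a given interval of length $1/2$ then form an antichain. As in Erd\H os's argument~\cite{Erdos}, an antichain has probability $\mathcal O((j-i)^{-1/2})$, by the Lubell-Yamamoto-Meshalkin inequality. Hence
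\begin{equation}
Q(|S(i,j)|\le K)\to0\quad\text{as }j-i\to\infty,\text{ for every }K .
\label{eq:anti}
\end{equation}

Let $\Omega_+$ be the set of environments in which $S(-j,0)$ does not tend to $+\infty$ in $Q$-probability as $j\to\infty$. Let $\Omega_-$ be the set in which $S(0,j)$ does not tend to $-\infty$. Both sets are shift-invariant. On the complement of their union, $S(-j,0)$ and $S(0,j)$ have the same distribution by stationarity, but opposite limits. Thus $\mathbb P(\Omega_+\cup\Omega_-)=1$.

\emph{Step 3: dependence on the past.} Fix an environment in $\Omega_+$. Draw two samples from $Q$ that share the symbols $\omega_s$, $s<0$, and are conditionally independent given these symbols. Let $Y_j=U_j-U_j'$. For $s<0$, Lemma~\ref{lem:slot}(c) gives
\[
r_sY_{s+1}=g_sY_s+\mathcal O(\theta^{|s|})(1+|U_s'|).
\]
Since $C$ does not depend on $\ell$, the errors are summable for large $\ell$, and iteration yields
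\begin{equation}
|Y_0|\le e^{S(-j,0)}|Y_{-j}|+C_1\theta(1+|U_0'|).
\label{eq:iter}
\end{equation}
We claim that, almost surely,
\begin{equation}
|U_0-U_0'|\le C_1\theta(1+|U_0'|).
\label{eq:causal}
\end{equation}

Otherwise the left side exceeds the right by some $d>0$ on an event $\mathcal H$ of probability $\pi_0>0$. By the definition of $\Omega_+$ and Eq.~\eqref{eq:anti}, there are $\pi_1>0$ and a subsequence of $j$ along which
\[
\liminf Q(S(-j,0)\le-K)\ge\pi_1\quad\text{for every }K .
\]
The conditional probability of $\mathcal H$ given $\omega$ can be approximated in $L^1$ by functions of finitely many symbols. Changing those symbols changes $S$ by a bounded amount. Therefore the event $\mathcal H\cap\{S(-j,0)\le-K\}$ has probability at least $\pi_0\pi_1-o(1)$ along the subsequence, for every $K$.

On this event Eq.~\eqref{eq:iter} forces $|Y_{-j}|\ge de^K$. But $\|Y_{-j}\|_2\le2$, so its probability is at most $4d^{-2}e^{-2K}$. For large $K$ this is a contradiction, and Eq.~\eqref{eq:causal} follows.

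\emph{Step 4: growth of the fourth moment.} The variable $U_0'$ has the law of $U_0$ and is independent of $\omega_0$. Equation~\eqref{eq:causal} and $|\E U_0|\le\theta$ give $\E(U_0\mid\omega_0)=\mathcal O(\theta)$. Then $I_0=\mathcal O(\theta)$ by Lemma~\ref{lem:slot}(b), and so
\[
r_0U_1=\rho_{\omega_0}U_0'+\mathcal O(\theta)(1+|U_0'|).
\]
Write $\|\rho\|_q^q=(1-\delta)|\rho_0|^q+\delta|\rho_1|^q$. Taking second and fourth moments, and using $\|U_0\|_4\ge1$, we find
\[
r_0\le\|\rho\|_2+C\theta,\qquad r_0\|U_1\|_4\ge\left(\|\rho\|_4-C\theta\right)\|U_0\|_4 .
\]
Since $|\rho_0|\ne|\rho_1|$, we have $\|\rho\|_4>\|\rho\|_2$, by a margin independent of $\ell$. For large $\ell$ it follows that $\|U_1\|_4>\|U_0\|_4$ on $\Omega_+$. A finite stationary sequence cannot increase strictly on an invariant set of positive probability. Hence $\mathbb P(\Omega_+)=0$.

On $\Omega_-$ we reverse time. Let the two samples share the symbols with $s\ge0$. Then Eq.~\eqref{eq:iter} holds with $e^{-S(0,j)}|Y_j|$ as its first term, and Eq.~\eqref{eq:causal} follows as before. Now $U_0'$ is independent of $\omega_{-1}$. The second entry of the minimum in Lemma~\ref{lem:slot}(b) gives $I_{-1}=\mathcal O(\theta)$, so that
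\[
U_{-1}/r_{-1}=U_0'/\rho_{\omega_{-1}}+\mathcal O(\theta)(1+|U_0'|).
\]
The same moment comparison, with $1/\rho$ in place of $\rho$, shows that $\|U_{-1}\|_4>\|U_0\|_4$. Hence $\mathbb P(\Omega_-)=0$ as well. This contradicts Step 2 and completes the proof of Theorem~\ref{thm:four}. \qed

\subsection{Fast collective modes}

To prove Theorem~\ref{thm:many}, take $L>\max(1/\delta,K+2)$. Split the incoherent oscillators into groups $\mathcal G_1,\dots,\mathcal G_L$ whose sizes differ by at most one. A \emph{cycle} consists of $J$ slots with letter $\mathcal G_1$, then $J$ slots with letter $\mathcal G_2$, and so on up to $\mathcal G_L$. It ends with one slot whose letter is uniformly random of size $\lceil\delta_1n\rceil$.

Repeating the cycle with independent random letters gives a chimera state, since these letters separate any two oscillators. Statements (i) and (ii) hold for it. We choose $\delta_1$ small, then $J$ large, and then $\ell$ large.

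Consider the P bundle. By Lemma~\ref{lem:slot}(a), the map $\xi\mapsto V-\overline V$ identifies it with the zero-sum vectors. Divide the map of each slot by its $\rho_0$, which affects neither directions nor the order of the exponents. Up to $\mathcal O(2^{-J})$, the $J$ factors $\mathcal S_j$ with letter $\mathcal G_i$ then multiply to the orthogonal projection onto the zero-sum vectors vanishing on $\mathcal G_i$. This projection sets the entries in $\mathcal G_i$ to zero and adds a constant to all others.

Let $\mathcal A$ be the product of these $L$ projections. The vector $\mathcal AV$ is constant on each group and depends only on the group means of $V$. Among the zero-sum vectors that are constant on each group, let $\mathcal E_i$ be the $(L-2)$-dimensional subspace of those vanishing on $\mathcal G_i$. Its normal is $1_{\mathcal G_i}-|\mathcal G_i|/n$, which vanishes on no group. So the projection from $\mathcal E_{i'}$ to $\mathcal E_i$ is bijective for $i'\ne i$. Consequently $\mathcal A$ has range $\mathcal E_L$ and is invertible on it. The inverse has norm at most some $C_L$, independent of large $N$.

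The normalized map $\mathcal S_j/\rho_0$ of the random slot has norm at most one. On $\mathcal E_L$ it differs from the identity by $\mathcal O(\sqrt{L\delta_1})$, because $\|V\|_\infty\le C\sqrt L\,\|V\|_2$ there. Hence every cycle map is as close to $\mathcal A$ in operator norm as we wish, uniformly in $N$ and $\omega$.

The splitting into the range and the kernel of $\mathcal A$ therefore persists, by the discrete-time form of (D1). It gives an invariant bundle of dimension $L-2$ that carries the $L-2$ largest exponents of P. Going back $i$ cycles in this bundle increases $\|V\|_2$ by a factor of at most $C(2C_L)^i$.

Every single oscillator, in contrast, makes at least $J$ excursions per cycle. By Lemma~\ref{lem:slot}(b), its coordinate changes over one cycle according to
\[
V_k\mapsto\Gamma_kV_k+\mathcal O(\|V\|_2),\qquad|\Gamma_k|\le C2^{-J}<\frac1{4C_L}.
\]
The implied constant depends on $J$ and $L$ but not on $N$. Summing this recursion over the past gives $|V_k|\le C\|V\|_2$ for all $k$.

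The coordinate of $\xi_k$ along the other invariant line has a rate near $\lambda_-$. It is bounded by $C\|\xi\|_2$ through the corresponding component of Eq.~\eqref{eq:green}. Thus $\|\xi\|_\infty\le C\|\xi\|_2$ at the start of each cycle, and hence at all times, with $C$ depending on $J$, $L$ and $\ell$ but not on $N$. These $L-2$ modes are collective.

For the N bundle, $|\rho_0/\rho_{1,2}|<1/2$. The same argument applies to the inverse slot maps, with the cycles delimited so that the random slot again comes last. It shows that the $L-2$ smallest exponents of N are collective. \qed

\section{Conclusion\label{sec:conclusion}}

We have determined the collective Lyapunov modes of a class of chaotic chimera states for all large ensemble sizes. When the incoherent oscillators make their excursions at random, exactly four modes are collective under either coupling. In particular, their number does not grow like $\ln N$. This is compatible with sub-extensive bands of exponents~\cite{TCGPT}, but the modes in such bands cannot be collective in these states.

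For this family the difference between the two couplings has a simple origin. The one fast collective mode of the linear coupling is the relaxation of the amplitude of the mean field, and the conservation law turns it into a neutral mode. The hypothesis of Ref.~\cite{HKK} nevertheless fails as a general principle. At the same parameters, the constrained ensemble has chimera states with arbitrarily many fast collective modes at both ends of the spectrum.

The results have clear limits. The states are not attracting, and at any instant most incoherent oscillators are close to a common periodic orbit. The admissible parameters lie near a Takens-Bogdanov point, and the thresholds for $N$ are not explicit. We have also shown only that $N\cdot\IPR$ diverges for the remaining modes, and not that their IPR stays of order one. After Lemma~\ref{lem:base}, the proofs use only the mean-field structure and properties of one two-cluster orbit with a test oscillator. These properties could be checked at other parameters by a low-dimensional computation. Counting the collective modes of non-hyperbolic chimera attractors remains open.

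\end{document}
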